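\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.0in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ul}{\underline}
\newcommand{\Ht}{\tilde{\mathrm{H}}}
\newcommand{\Jac}{\mathcal{J}}

\title[Casselman--Shalika formula on the whole group]{A Casselman--Shalika formula on the whole group for unramified Speh representations}
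\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11F70. Secondary: 05B35, 05E05, 22E50.}
\keywords{Casselman--Shalika formula, Speh representations, Gelfand--Tsetlin patterns}

\begin{document}

\begin{abstract}
We compute the normalized spherical element of the $(k,c)$ model of an unramified Speh representation at every point of $\GL_{kc}(F)$. Its value is a sum over Gelfand--Tsetlin patterns whose entries are lattices in $F^c$. The formula contains those of Shintani and Zelingher, and it extends to every irreducible unramified representation of $\GL_n(F)$. We then prove that it cannot be replaced by a formula that is polynomial in the size $q$ of the residue field. In fact, the number of $\Fq$-points of any affine scheme of finite type over $\Z$ can be recovered from these values, either with $k=3$ or using only diagonal matrices. This answers a question of Lapid--Mao.
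\end{abstract}

\maketitle

\section{Introduction}

A model realizes a representation as a space of functions on the group. When the representation is unramified, the model contains a distinguished spherical function, and unramified computations of zeta integrals often depend on knowing its values. The basic example is the Whittaker model of $\GL_k$, where these values are Schur polynomials in the Satake parameters. This is due to Shintani \cite{Shintani}, and to Casselman--Shalika \cite{CS} for general groups.

Let $F$ be a non-archimedean local field with ring of integers $\oo$ and residue field $\Fq$, and let $\psi$ be a character of $F$ with conductor $\oo$. Let $P\subset\GL_{kc}(F)$ be the standard parabolic subgroup with $k$ blocks of size $c$, and let $N$ be its unipotent radical. The Speh representation $\Delta(\tau,c)$ attached to a generic representation $\tau$ of $\GL_k(F)$ has a unique realization in the space induced from the character $u\mapsto\psi(\sum_i\tr u_{i,i+1})$ of $N$ \cite{LM,CFGoK}. This is its \emph{$(k,c)$ model}. It is used in the generalized doubling method \cite{CFGK} and in the Rankin--Selberg integrals of Lapid--Mao \cite{LM}.

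Suppose that $\Delta(\tau,c)$ is irreducible and unramified, and let $S^\circ$ be the spherical element of its model with $S^\circ(1)=1$. Lapid and Mao raised the problem of finding a closed formula for $S^\circ$. For $k=2$ it is solved by Sato \cite{Sato} and Sakellaridis \cite{Sak06}. When $k,c>1$, the theory of spherical varieties \cite{Sak13} applies only if $k=2$ or $(k,c)=(3,2)$; see the introduction of \cite{LM}. For general $k$ and $c$, the strongest exact result that we know of is due to Zelingher \cite[Theorem 3.1]{Zelingher}. It expresses $S^\circ(\diag(g,I_{(k-1)c}))$ by a modified Hall--Littlewood polynomial, and his paper asks for an extension that contains all of Shintani's formula. Asymptotic expansions and bounds for functions in $(k,c)$ models are the subject of \cite{Luo,Kaplan}.

In this article we determine $S^\circ$ everywhere. Let $x_1,\dots,x_k$ be the Satake parameters of $\tau$. Given $g_1,\dots,g_k\in\GL_c(F)$, put $L_i=g_i\oo^c$ and $m=\diag(g_1,\dots,g_k)$. Then
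\[
S^\circ(m)=\delta_P^{1/2}(m)\sum x_1^{w_1}\cdots x_k^{w_k}.
\]
The sum is finite. It runs over the triangular arrays of lattices that have top row $(L_1,\dots,L_k)$ and whose consecutive rows interlace under inclusion, and $w_r$ is the difference between the valuations of rows $r$ and $r-1$. See Theorem \ref{thm:speh}. We allow blocks of unequal sizes in the proof, and so obtain a formula for every irreducible unramified representation of $\GL_n(F)$ (Theorem \ref{thm:main}).

One would like to go further, and to identify this sum with a member of some family of symmetric functions depending polynomially on $q$. The sum is indeed polynomial in $q$ when $k\le2$ or $c\le2$. Our second result, Theorem \ref{thm:universal}, shows that no such identification exists in general. For every affine scheme $X$ of finite type over $\Z$, the number $\#X(\Fq)$ is a linear combination of coefficients of values of $S^\circ$, the multipliers being rational functions of $q$. One may use only $k=3$, or only diagonal matrices. We do not decide whether polynomiality holds for $c=3$, nor whether the sum is always Schur positive.

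The formula is proved by evaluating the Jacquet integral inductively with a Godement section, following the method of Jacquet \cite{Jacquet} for generic representations. This recursion is an explicit theta lift, and Chen--Cheng \cite{CC} use it to reprove Shintani's formula. For theta lifts of generalized Whittaker models, see Gomez--Zhu \cite{GZ}. To prove the second result, we extract from the formula an integral over a Grassmannian that detects matroids. The form of the statement, and its reduction to matroids, follow Belkale--Brosnan \cite{BB}, who rely on Mn\"ev's universality theorem \cite{Mnev}.

\section{Preliminaries}

\subsection{Lattices}

Let $\varpi$ be a uniformizer of $F$ and let $K_n=\GL_n(\oo)$. Haar measures give volume $1$ to the $\oo$-points. For a lattice $L=g\oo^n$ in $F^n$, put $v(L)=\val\det g$. If $L\subset L'$, then $[L':L]=v(L)-v(L')$ is the length of $L'/L$. For a tuple $\ul L=(L_i)$ of lattices, put $|\ul L|=\sum_iv(L_i)$.

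\begin{lemma}\label{lem:count}
\begin{enumerate}
\item Let $L\subset F^b$ and $L'\subset F^a$ be lattices. The group of $a\times b$ matrices $X$ with $XL\subset L'$ has volume $q^{av(L)-bv(L')}$. Given a $b\times a$ matrix $Y$, the character $\psi(\tr XY)$ is trivial on this group if and only if $YL'\subset L$.
\item Fix a complete flag $0=E_0\subset\dots\subset E_n=F^n$, a lattice $L$ and integers $d_i\ge0$. There are exactly $\prod_iq^{(i-1)d_i}$ lattices $L'\supset L$ such that, for every $i$, the image of $L\cap E_i$ in $E_i/E_{i-1}$ has colength $d_i$ in that of $L'\cap E_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), write $L=g\oo^b$ and $L'=g'\oo^a$. The group consists of the matrices $g'X_0g^{-1}$ with $X_0$ integral, and both claims follow. For (2), choose a basis $(e_i)$ of $L$ adapted to the flag, and suppose that $\Lambda=L'\cap E_{i-1}$ has been chosen. Then $L'\cap E_i=\Lambda+\oo(\varpi^{-d_i}e_i+y)$ for a unique $y\in\varpi^{-d_i}\Lambda/\Lambda$, and every such $y$ is allowed.
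\end{proof}

\subsection{Hall--Littlewood polynomials}

Put $t=q^{-1}$. Let $\mathrm Q_\mu(y;t)$ be the Hall--Littlewood polynomial of \cite[III.2]{Mac}, and let $n(\mu)=\sum_i(i-1)\mu_i$. The \emph{modified Hall--Littlewood polynomial} is
\begin{equation}\label{eq:H}
\Ht_\mu(x_1,\dots,x_k;q)=q^{n(\mu)}\,\mathrm Q_\mu\bigl((t^ax_i)_{a\ge0,\,1\le i\le k};t\bigr).
\end{equation}
If $E$ is a finite $\oo$-module of type $\mu$, then the description of the Hall algebra in \cite[III.3]{Mac} gives
\begin{equation}\label{eq:flags}
\Ht_\mu(x_1,\dots,x_k;q)=\sum_{0=E_0\subset\dots\subset E_k=E}\ \prod_{r=1}^kx_r^{\operatorname{length}(E_r/E_{r-1})},
\end{equation}
where the sum is over flags of submodules. See also \cite[Section 2.1.1]{Zelingher}.

Suppose now that $\mu$ has exactly $c$ non-zero parts. Grouping terms in the symmetrization formula for $\mathrm Q_\mu$ \cite[III.2]{Mac}, we have for any finite set $Y$ of variables
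\begin{equation}\label{eq:subsets}
\mathrm Q_\mu(Y;t)=\sum_{Y'\subset Y,\ \#Y'=c}\mathrm Q_\mu(Y';t)\prod_{y\in Y',\ y'\notin Y'}\frac{y-ty'}{y-y'}.
\end{equation}
Let $f_y$ be the normalized spherical vector in the principal series of $\GL_c(F)$ with Satake parameters $y=(y_1,\dots,y_c)$. Macdonald's formula (\cite[V.3]{Mac}, \cite{Casselman}) reads
\begin{equation}\label{eq:macdonald}
\int_{K_c}f_y(k_0\varpi^\mu)\,dk_0=q^{n(\mu)-(c-1)|\mu|/2}\,\mathrm Q_\mu(y;t)\prod_{i=1}^c(1-t^i)^{-1},
\end{equation}
where $\varpi^\mu=\diag(\varpi^{\mu_1},\dots,\varpi^{\mu_c})$.

\subsection{Unramified representations}

Fix positive integers $c_1\le\dots\le c_k$ with sum $n$, and let $G=\GL_n(F)$. Write $F^n=V_1\oplus\dots\oplus V_k$ with $V_i=F^{c_i}$. Let $P$ be the corresponding block upper triangular subgroup, $N$ its unipotent radical, and $\bar P$ the opposite parabolic subgroup. For $\ul z\in\mathbb C^k$, put $x_i=q^{-z_i}$ and consider the normalized induction
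\[
\pi_{\ul z}=\Ind_{\bar P}^G\bigl(|\det|^{z_1}\boxtimes\dots\boxtimes|\det|^{z_k}\bigr).
\]
Let $f^\circ_{\ul z}$ be its $K_n$-fixed vector with $f^\circ_{\ul z}(1)=1$.

By \cite[Theorem 4.2 and Section 6.4]{Zelevinsky}, $\pi_{\ul z}$ is irreducible exactly when the segments of length $c_i$ centered at $|\cdot|^{z_i}$ are pairwise unlinked. In that case it does not depend on the order of the factors. Any multiset of unramified characters can be split into pairwise unlinked segments, by repeatedly removing a longest segment. Hence \emph{every irreducible unramified representation of $G$ is isomorphic to some $\pi_{\ul z}$}.

When all $c_i$ equal $c$, the irreducibility condition is
\begin{equation}\label{eq:unlinked}
x_i/x_r\notin\{q,q^2,\dots,q^c\}\quad\text{for all }i,r.
\end{equation}
Then $\pi_{\ul z}=\Delta(\tau,c)$, where $\tau$ is the unramified representation with Satake parameters $x_1,\dots,x_k$. These are the representations treated in \cite{Zelingher}.

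\subsection{Generalized $(k,c)$ functionals}

Let $\iota_i\colon F^{c_i}\to F^{c_{i+1}}$ be the inclusion of the first coordinates. Define a character of $N$ by
\[
\psi_N(u)=\psi\Bigl(\sum_{i=1}^{k-1}\tr(u_{i,i+1}\iota_i)\Bigr).
\]
For equal blocks, this is the character of the introduction. In general it defines a degenerate Whittaker model in the sense of M\oe glin--Waldspurger \cite{MW}. We include the standard proof of uniqueness.

\begin{proposition}\label{prop:unique}
For every $\ul z$, we have $\dim\Hom_N(\pi_{\ul z},\psi_N)\le1$.
\end{proposition}
\begin{proof}
Identify $\bar P\backslash G$ with the set of flags $F^n=\mathcal F_1\supset\dots\supset\mathcal F_{k+1}=0$ with $\dim\mathcal F_i/\mathcal F_{i+1}=c_i$. The $N$-orbit of the flag $\mathcal F_i=V_i\oplus\dots\oplus V_k$ is open and free. By \cite[Theorems 6.9 and 6.15]{BZ}, it suffices to show that $\psi_N$ is non-trivial on the stabilizers in every other orbit.

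By the Bruhat decomposition, each orbit contains a flag with $\mathcal F_i=\bigoplus_h(\mathcal F_i\cap V_h)$ for all $i$. Suppose that $\psi_N$ is trivial on its stabilizer. Let $y\in\mathcal F_i\cap V_h$, and let $\ell$ be a functional on $V_{h+1}$ that vanishes on $\mathcal F_{i+1}\cap V_{h+1}$. Then $1+ay\otimes\ell$ stabilizes the flag for every $a\in F$, so $\ell(\iota_hy)=0$. Thus the endomorphism $\iota=\bigoplus_h\iota_h$ of $F^n$, taken to be zero on $V_k$, maps $\mathcal F_i$ into $\mathcal F_{i+1}$. It follows that $\mathcal F_i\subset\ker\iota^{k+1-i}=V_i\oplus\dots\oplus V_k$. The dimensions agree, so the orbit is the open one.
\end{proof}

\subsection{Gelfand--Tsetlin patterns of lattices}

We regard $F^{c_i}$ as a subspace of $F^{c_{i+1}}$ via $\iota_i$. Let $\ul L=(L_1,\dots,L_k)$, where $L_i$ is a lattice in $F^{c_i}$. A \emph{pattern with top row $\ul L$} is a family of lattices $L_i^{(r)}$ in $F^{c_i}$, for $1\le i\le r\le k$, such that $L_i^{(k)}=L_i$ and
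\[
L_i^{(r)}\subset L_i^{(r-1)}\subset L_{i+1}^{(r)}\qquad(1\le i<r\le k).
\]
There are finitely many patterns, and one exists if and only if $L_1\subset\dots\subset L_k$. To a pattern we attach the numbers
\[
w_r=v(L_r^{(r)})+\sum_{i<r}[L_i^{(r-1)}:L_i^{(r)}],\qquad
e=\frac12\sum_{i<r}(c_r-c_i)[L_i^{(r-1)}:L_i^{(r)}].
\]
The second sum is over all pairs $i<r$, and $e=0$ for equal blocks. Define the Laurent polynomial
\[
s_{\ul L}(x_1,\dots,x_k)=\sum_{\text{patterns}}q^e\,x_1^{w_1}\cdots x_k^{w_k}.
\]
It equals $1$ if $L_i=\oo^{c_i}$ for all $i$. Sorting the patterns by their row $k-1$ gives
\begin{equation}\label{eq:branch}
s_{\ul L}(x_1,\dots,x_k)=\sum_{L_i\subset M_i\subset L_{i+1}}s_{\ul M}(x_1,\dots,x_{k-1})\,x_k^{|\ul L|-|\ul M|}\prod_{i<k}q^{(c_k-c_i)[M_i:L_i]/2}.
\end{equation}

\section{Main result}

Define a function $S_x$ on $G$ as follows. For $u\in N$, $m=\diag(g_1,\dots,g_k)$ with $g_i\in\GL_{c_i}(F)$, and $k_0\in K_n$, put
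\begin{equation}\label{eq:S}
S_x(umk_0)=\psi_N(u)\,\delta_P^{1/2}(m)\,s_{(g_1\oo^{c_1},\dots,g_k\oo^{c_k})}(x_1,\dots,x_k).
\end{equation}
This is well defined: if the last factor is non-zero, then $\psi_N$ is trivial on $N\cap mK_nm^{-1}$ by Lemma \ref{lem:count}(1).

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item If $\operatorname{Re}(z_{i+1}-z_i)$ is large for every $i$, then for all $g\in G$,
\[
\int_Nf^\circ_{\ul z}(ug)\psi_N^{-1}(u)\,du=S_x(g)\prod_{i<r}\prod_{a=1}^{c_i}\bigl(1-q^{(c_i-c_r)/2-a}x_r/x_i\bigr).
\]
\item Suppose that $f^\circ_{\ul z}$ generates $\pi_{\ul z}$, as it does when $\pi_{\ul z}$ is irreducible. Then there is an intertwining map $\pi_{\ul z}\to\Ind_N^G\psi_N$, unique up to a scalar. It can be normalized to send $f^\circ_{\ul z}$ to $S_x$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) The integral converges absolutely in this range, by the Gindikin--Karpelevich formula. Denote it by $\Jac(g)$. We view right $K_n$-invariant functions as functions of the lattice $\Lambda=g\oo^n$. By the Iwasawa decomposition, it suffices to compute $\Jac(\oplus\ul L)$, where $\oplus\ul L=L_1\oplus\dots\oplus L_k$. The corresponding value of $\delta_P$ is
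\[
\delta(\ul L)=\prod_{i<r}q^{c_iv(L_r)-c_rv(L_i)}=\prod_iq^{(a_i-b_i)v(L_i)},\qquad a_i=\sum_{h<i}c_h,\quad b_i=\sum_{h>i}c_h.
\]

We use induction on $k$, the case $k=1$ being clear. Let $f'$, $\Jac'$, $N'$ and $\delta'$ be the objects attached to the first $k-1$ blocks. Let $n'=n-c_k$, and let $p\colon F^n\to F^{n'}$ be the projection with kernel $V_k$. Put
\[
y=q^{-n'/2}x_k,\qquad \eta(\Lambda')=f'(\Lambda')\,(q^{n/2}/x_k)^{v(\Lambda')}.
\]
Then $f^\circ_{\ul z}(\Lambda)=y^{v(\Lambda)}\eta(p\Lambda)$. Indeed, both sides are invariant under the unipotent radical of $\bar P$, and they agree on the lattices $\oplus\ul L$.

Apply Lemma \ref{lem:count}(2) to the flag in $F^{n'}$ fixed by the lower triangular matrices. Enlarge by length $d$ the graded piece belonging to the $a$-th coordinate of the $i$-th block. This multiplies the number of lattices by $q^{(b_i-c_k+c_i-a)d}$, and it multiplies $\eta$ by $(q^{b_i+(c_i-c_k)/2}x_i/x_k)^{-d}$. Summing the geometric series, we obtain the Godement section
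\begin{equation}\label{eq:godement}
f^\circ_{\ul z}(\Lambda)=d_k\,y^{v(\Lambda)}\sum_{\Lambda'\supset p\Lambda}\eta(\Lambda'),\qquad
d_k=\prod_{i<k}\prod_{a=1}^{c_i}\bigl(1-q^{(c_i-c_k)/2-a}x_k/x_i\bigr).
\end{equation}
The same identity with $|x_i|$ in place of $x_i$ justifies the interchanges of sums and integrals below.

Write $u=\left(\begin{smallmatrix}u'&\\&1\end{smallmatrix}\right)\left(\begin{smallmatrix}1&X\\&1\end{smallmatrix}\right)$ with $u'\in N'$, and let $\Lambda_0=L_1\oplus\dots\oplus L_{k-1}$. Then $p(u\cdot\oplus\ul L)=u'(\Lambda_0+XL_k)$. Insert \eqref{eq:godement} in the integral, replace $\Lambda'$ by $u'\Lambda'$, and integrate over $u'$. This gives
\[
\Jac(\oplus\ul L)=d_k\,y^{|\ul L|}\sum_{\Lambda'\supset\Lambda_0}\Jac'(\Lambda')(q^{n/2}/x_k)^{v(\Lambda')}\int_{XL_k\subset\Lambda'}\psi^{-1}(\tr X_{k-1}\iota_{k-1})\,dX,
\]
where $X_{k-1}$ is the last block of rows of $X$.

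Every $\Lambda'$ has the form $u_1^{-1}\cdot\oplus\ul M$ with $u_1\in N'$. Here $\ul M=(M_1,\dots,M_{k-1})$ is unique, and $u_1$ is unique modulo the stabilizer of $\oplus\ul M$, which has volume $\delta'(\ul M)$. We have $\Jac'(\Lambda')=\psi_{N'}^{-1}(u_1)\Jac'(\oplus\ul M)$. Moreover, $\Lambda'\supset\Lambda_0$ if and only if $L_i\subset M_i$ and $(u_1)_{ir}L_r\subset M_i$ for all $i<r<k$. The substitution $X\mapsto u_1^{-1}X$ changes neither $X_{k-1}$ nor the measure. Combining the integrals over $u_1$ and $X$, we get
\[
\Jac(\oplus\ul L)=d_k\,y^{|\ul L|}\sum_{M_i\supset L_i}\frac{\Jac'(\oplus\ul M)}{\delta'(\ul M)}(q^{n/2}/x_k)^{|\ul M|}\int_{\{u\in N\,:\,u_{ir}L_r\subset M_i\text{ for }i<r\}}\psi_N^{-1}(u)\,du.
\]
By Lemma \ref{lem:count}(1), the last integral vanishes unless $M_i\subset L_{i+1}$ for every $i$. In that case it equals $\prod_{i<r}q^{c_iv(L_r)-c_rv(M_i)}$.

Now substitute the induction hypothesis for $\Jac'(\oplus\ul M)$ and divide by $\delta^{1/2}(\ul L)$. The variable $x_k$ occurs in the summand with exponent $|\ul L|-|\ul M|$. In the exponent of $q$, the coefficients of $v(L_i)$ and $v(M_i)$ are, respectively,
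\[
-\frac{n'}2+a_i-\frac{a_i-b_i}2=\frac{c_k-c_i}2\qquad\text{and}\qquad\frac n2-\frac{a_i-b_i+c_k}2-b_i=\frac{c_i-c_k}2.
\]
The sum is therefore the right-hand side of \eqref{eq:branch}, which proves (1).

(2) Uniqueness is Proposition \ref{prop:unique}. Denote the given parameter by $\ul z_0$, and the corresponding point by $x_0$. For existence, we must show that if $h\in C_c^\infty(G)$ and $hf^\circ_{\ul z_0}=0$, then $hS_{x_0}=0$, where $h$ acts by right translations.

Choose an open subgroup $K'\subset K_n$ under which $h$ is left invariant. Restriction to $K_n$ identifies all the spaces $\pi_{\ul z}^{K'}$ with one finite-dimensional space. Choose left $K'$-invariant functions $h_a$ such that the vectors $h_af^\circ_{\ul z_0}$ form a basis of it. By Cramer's rule,
\[
D(x)\,hf^\circ_{\ul z}=\sum_aD_a(x)\,h_af^\circ_{\ul z},
\]
where $D$ and $D_a$ are Laurent polynomials with $D(x_0)\ne0$ and $D_a(x_0)=0$. The Jacquet integral is an intertwining map where it converges. Hence (1) gives $D(x)\,hS_x=\sum_aD_a(x)\,h_aS_x$ for $x$ in an open set. At each point of $G$ this is an identity of Laurent polynomials, so it also holds at $x_0$.
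\end{proof}

For Speh representations, the theorem takes the following form.

\begin{theorem}\label{thm:speh}
Assume \eqref{eq:unlinked}, and let $S^\circ$ be the normalized spherical element of the $(k,c)$ model of $\Delta(\tau,c)$. Let $u\in N$, $k_0\in K_{kc}$ and $m=\diag(g_1,\dots,g_k)$ with $g_i\in\GL_c(F)$. Put $L_i=g_i\oo^c$. Then
\[
S^\circ(umk_0)=\psi_N(u)\,\delta_P^{1/2}(m)\,s_{\ul L}(x_1,\dots,x_k).
\]
The Laurent polynomial $s_{\ul L}$ is symmetric and has non-negative integer coefficients. It is non-zero if and only if all the matrices $g_{i+1}^{-1}g_i$ are integral.
\end{theorem}
\begin{proof}
Only the symmetry remains to be shown. It holds because $\Delta(\tau,c)$, and hence $S^\circ$, does not depend on the order of the $x_i$.
\end{proof}

\begin{remark}
For $c=1$, the valuation turns our patterns into ordinary Gelfand--Tsetlin patterns. Thus $s_{\ul L}$ is the Schur polynomial $s_{(v(L_1),\dots,v(L_k))}$, and we recover all of Shintani's formula.
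\end{remark}

\begin{remark}
Let $\ul L=(\varpi^\mu\oo^c,\oo^c,\dots,\oo^c)$ for a partition $\mu$. Every entry $L_i^{(r)}$ with $i\ge2$ must equal $\oo^c$, and the entries $L_1^{(r)}$ form a flag of submodules of $\oo^c/\varpi^\mu\oo^c$. By \eqref{eq:flags}, $s_{\ul L}=\Ht_\mu(x;q)$. This is Zelingher's theorem, obtained here without the Ginzburg--Kaplan integral.
\end{remark}

\begin{remark}
The right-hand side of Theorem \ref{thm:main}(1) is entire in $\ul z$. It therefore also gives the continued Jacquet integral of $f^\circ_{\ul z}$ when $\pi_{\ul z}$ is reducible. For equal blocks, the product in it is non-zero once the parameters are ordered so that $\operatorname{Re}z_1\le\dots\le\operatorname{Re}z_k$.
\end{remark}

\begin{corollary}\label{cor:poly}
Suppose that all blocks have size $c$, and that $k\le2$ or $c\le2$. Then the coefficients of $s_{\ul L}$ are polynomials in $q$ that depend only on the integers $v(L_i)$ and on the elementary divisors of the matrices $g_r^{-1}g_i$.
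\end{corollary}
\begin{proof}
The cases $k=1$ and $c=1$ are clear, and the case $k=2$ follows from \eqref{eq:flags}. Let $c=2$. A lattice $L$ is determined by $v(L)$ and by its vertex in the Bruhat--Tits tree. We have $L\subset L'$ if and only if the distance between the two vertices is at most $v(L)-v(L')$. The marked subtree spanned by the vertices of the $L_i$ is determined by their mutual distances. Sort the patterns by their valuations and by the marked subtree that their entries span. Finitely many types occur. For each type, the number of ways to extend the embedding of the smaller tree into the $(q+1)$-regular tree is a product of factors $q+1-a$, with integers $a$ determined by the type.
\end{proof}

\section{Dependence on the residue field}

From now on all blocks have the same size $c$, and the field $F$ varies. We say that a lattice is \emph{defined over $\Z$} if it is given as $\gamma\varpi^\lambda\oo^c$ with $\gamma\in\GL_c(\Z)$ and $\lambda\in\Z^c$. We call it \emph{diagonal} if $\gamma=1$. If $\ul A$ is a tuple of such lattices, then each coefficient of $s_{\ul A}$ is a function of $F$. Let $R\subset\Q(q)$ be the ring of rational functions with no pole at any real $q>1$.

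\begin{theorem}\label{thm:universal}
Let $X$ be an affine scheme of finite type over $\Z$. The function $F\mapsto\#X(\Fq)$ is an $R$-linear combination of finitely many coefficients of polynomials $s_{\ul A}$. One can arrange either of the following.
\begin{enumerate}
\item Every $\ul A$ is a triple of lattices defined over $\Z$, so that $k=3$.
\item Every $\ul A$ is a $k$-tuple of diagonal lattices in $F^c$, with $k$ and $c$ depending on $X$.
\end{enumerate}
\end{theorem}

\begin{corollary}
There is a triple $\ul A$ of lattices defined over $\Z$ with the following property: for $F=\Q_p$, some coefficient of $s_{\ul A}$ does not agree with any quasi-polynomial in $p$ for all large $p$. There is also a tuple of diagonal lattices with this property.
\end{corollary}
\begin{proof}
Otherwise, for some $m$, the number of cube roots of $2$ in $\mathbb F_p$ would be a rational function of $p$ for all large $p\equiv1\pmod m$. By Chebotarev's theorem, it takes each of the values $0$ and $3$ at infinitely many such primes.
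\end{proof}

By Corollary \ref{cor:poly}, the value $k=3$ is the smallest possible. The rest of the article proves Theorem \ref{thm:universal}.

\subsection{Lattices relative to a subspace}

Let $\Gr_j$ be the set of $j$-dimensional subspaces of $F^c$, with its $K_c$-invariant probability measure $dW$. For $W\in\Gr_j$ and a lattice $L$, define $v_W(L)$ and $\bar v_W(L)$ by
\[
\textstyle\bigwedge^j(L\cap W)=\varpi^{v_W(L)}\bigwedge^j(\oo^c\cap W),\qquad\bar v_W(L)=v(L)-v_W(L).
\]
Thus $\bar v_W(L)$ is the valuation of the image of $L$ in $F^c/W$. Put $\phi_W(L;\alpha,\beta)=\alpha^{v_W(L)}\beta^{\bar v_W(L)}$. Lemma \ref{lem:count}(2), applied to a flag through $W$, gives
\begin{equation}\label{eq:hecke}
\sum_{M\supset L}\phi_W(M;\alpha,\beta)\,y^{[M:L]}=\phi_W(L;\alpha,\beta)\,\zeta_j(y/\alpha,y/\beta),
\end{equation}
where $\zeta_j(\alpha,\beta)=\prod_{i=0}^{j-1}(1-q^i\alpha)^{-1}\prod_{i=j}^{c-1}(1-q^i\beta)^{-1}$.

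\begin{lemma}\label{lem:corner}
Let $a,b\ge0$ and $L\subset\varpi^{a+b}L'$. The number of lattices $M$ with
\[
L\subset M\subset L',\qquad v_W(M)=v_W(L')+a,\qquad\bar v_W(M)=\bar v_W(L)-b
\]
is a polynomial $\kappa_{a,b}(q)$ that depends only on $a,b,j,c$. Moreover, $\kappa_{0,0}=1$.
\end{lemma}
\begin{proof}
Write $L=(L\cap W)\oplus C$, and put $W'=L'\cap W$. For $M$ with the stated invariants, we claim that $L\subset M\subset L'$ is equivalent to $C\subset M\subset W'\oplus\varpi^{-b}C$.

Assume the first condition. The projection of $M$ along $W$ lies in $\varpi^{-b}C\subset L'$, so the $W$-component of every element of $M$ lies in $W'$. Conversely, assume the second condition. Then $M\subset L'$ and $M\cap W\supset\varpi^aW'\supset L\cap W$. This proves the claim.

Hence $M$ is given by a sublattice $M'\subset W'$ of colength $a$, a lattice $M''$ containing $C$ with colength $b$, and an element of $\Hom(M''/C,W'/M')$. The number of sublattices or overlattices with a quotient of given type is a polynomial in $q$ \cite[V.2]{Mac}. The size of the group of homomorphisms is a power of $q$ determined by the two types.
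\end{proof}

The next lemma is a form of the Casselman--Shalika formula for $k=2$; compare \cite{Sak06}. Let $Y_j=(x_2,tx_2,\dots,t^{j-1}x_2,\ x_1,tx_1,\dots,t^{c-j-1}x_1)$, and put
\[
C_j=\prod_{i=1}^c(1-t^i)\prod_{y\in Y_j}\frac1{(1-t^{c-j}x_1/y)(1-t^jx_2/y)}.
\]

\begin{lemma}\label{lem:tworows}
If $L_1\subset\varpi L_2$, then
\[
s_{(L_1,L_2)}(x_1,x_2)=\sum_{j=0}^cC_j\int_{\Gr_j}\phi_W(L_1;x_2,q^jx_1)\,\phi_W(L_2;q^{j-c}x_1,x_2)\,dW.
\]
\end{lemma}
\begin{proof}
Denote the $j$-th integral by $\Omega_j$. Let $W_0$ be the span of the first $j$ coordinate vectors. The function
\[
g\mapsto(x_1x_2)^{-\val\det g}\,\phi_{W_0}(gL_1;x_2,q^jx_1)\,\phi_{W_0}(gL_2;q^{j-c}x_1,x_2)
\]
transforms on the left by the modulus character of the stabilizer of $W_0$. Its integral over $K_c$ is $\Omega_j$, and this integral is unchanged by right translation. So both sides of the lemma are multiplied by $(x_1x_2)^{\val\det g}$ when $g$ is applied to $L_1$ and $L_2$. We may therefore assume that $L_2=\oo^c$ and $L_1=\varpi^\mu\oo^c$, where $\mu$ has exactly $c$ non-zero parts.

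The function $g\mapsto\phi_{W_0}(g\oo^c;x_2,q^jx_1)$ is $f_y$ for $y=q^{(c-1)/2}Y_j$. By \eqref{eq:macdonald},
\[
\Omega_j=q^{n(\mu)}\,\mathrm Q_\mu(Y_j;t)\prod_{i=1}^c(1-t^i)^{-1}.
\]
On the other hand, $s_{(L_1,L_2)}=\Ht_\mu(x_1,x_2;q)$. Truncate the two geometric progressions in \eqref{eq:H} and apply \eqref{eq:subsets}. The term of $Y'$ vanishes if $ty'\in Y'$ for some $y'\notin Y'$, so only the sets $Y'=Y_j$ remain. For these, the product over $y'$ telescopes. As the truncation is removed, it tends to $(1-t^{c-j}x_1/y)^{-1}(1-t^jx_2/y)^{-1}$.
\end{proof}

\subsection{An integral over the Grassmannian}

Let $k\ge3$, and let $\ul A=(A_1,\dots,A_k)$ be lattices defined over $\Z$. Let $\mathcal M(\ul A)$ be the $R$-module of functions of $F$ generated by the coefficients of all the polynomials $s_{(\varpi^{n_1}A_1,\dots,\varpi^{n_k}A_k)}$, with $n_i\in\Z$.

\begin{proposition}\label{prop:theta}
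For every $j$, the coefficients of the Laurent polynomial
\[
\Theta_j(\ul A)=\int_{\Gr_j}q^{-cv_W(A_1)}\prod_{i=2}^kT_i^{\,v_W(A_i)-v_W(A_1)}\,dW
\]
in $T_2,\dots,T_k$ belong to $\mathcal M(\ul A)$.
\end{proposition}
\begin{proof}
All integers chosen in this proof can be taken independent of $F$. The numbers $v_W(A_i)$ are bounded. Choose $B$ so that the total degree of the integrand always lies in $[-B,B]$, and put $d=2B$. For $2\le i\le k$, choose $L_i=\varpi^{n_i}A_i$ so that $L_k\subset\oo^c$ and $L_i\subset\varpi^{kd}L_{i+1}$ for $i<k$.

For $W\in\Gr_j$, put $x_1'=q^{j-c}x_1$. Define $\Psi_W$ on chains of lattices by $\Psi_W(\Lambda_2)=\phi_W(\Lambda_2;x_1',x_2)$ and
\begin{equation}\label{eq:Psi}
\Psi_W(\Lambda_2,\dots,\Lambda_r)=\sum_{\Lambda_i\subset M_i\subset\Lambda_{i+1}}\Psi_W(M_2,\dots,M_{r-1})\,x_r^{|\ul\Lambda|-|\ul M|}.
\end{equation}
Consider the Laurent polynomial
\[
\Phi_j=\int_{\Gr_j}\phi_W(A_1;x_2,q^jx_1)\,\Psi_W(L_2,\dots,L_k)\,dW.
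\]

\emph{Step 1: the coefficients of $\Phi_j$ belong to $\mathcal M(\ul A)$.} Fix $D\ge0$. We write $\equiv$ for equality modulo terms of total degree greater than $D$ in $x_3,\dots,x_k$. Let $s^{(\nu)}=s_{(\varpi^\nu A_1,L_2,\dots,L_k)}$.

Apart from its bottom entry, a pattern for $s^{(\nu)}$ consists of two parts. One is the first column, $\varpi^\nu A_1=L_1^{(k)}\subset\dots\subset L_1^{(2)}$. The other is a pattern with top row $(L_2,\dots,L_k)$ and bottom entry $L_2^{(2)}$. They are linked by the conditions $L_1^{(r-1)}\subset L_2^{(r)}$. The sum over the bottom entry of the whole pattern gives the factor $s_{(L_1^{(2)},L_2^{(2)})}(x_1,x_2)$.

Since $L_k\subset\oo^c$, we have $w_3+\dots+w_k\ge[L_1^{(2)}:L_1^{(k)}]$. So we may assume that $L_1^{(2)}\subset\varpi^{\nu-D}A_1$. For large $\nu$ this lattice lies in $\varpi L_2$. The linking conditions then hold automatically, and Lemma \ref{lem:tworows} applies to the pair $(L_1^{(2)},L_2^{(2)})$. Summing over the first column by \eqref{eq:hecke}, we obtain for all large $\nu$
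\[
s^{(\nu)}\equiv\sum_{j=0}^c\xi_j^\nu\,C_j\,\Phi_j\prod_{r=3}^k\zeta_j(x_r/x_2,\,q^{-j}x_r/x_1),\qquad\xi_j=q^{j(c-j)}x_1^{c-j}x_2^j.
\]
Take $c+1$ consecutive values of $\nu$. This is a Vandermonde system over the ring
\[
R[x_1^{\pm1}](\!(x_2)\!)[[x_3,\dots,x_k]].
\]
In this ring the $\xi_j$, their differences, the $C_j$ and the factors $\zeta_j$ are all units. Hence $\Phi_j$ is congruent to a linear combination of the $s^{(\nu)}$, with multipliers in this ring that do not depend on $F$. Each $s^{(\nu)}$ involves only monomials from a finite set independent of $F$. As $D$ is arbitrary, Step 1 follows.

\emph{Step 2: the leading terms of $\Psi_W$.} Put $T_i=x_{i+1}/x_i$ for $2\le i<k$, and $T_k=x_1'/x_k$. Degrees now refer to these variables. Define the monomial
\[
\theta_W(\Lambda_2,\dots,\Lambda_r)=\phi_W(\Lambda_r;x_1',x_r)\prod_{i=2}^{r-1}\phi_W(\Lambda_i;x_{i+1},x_i).
\]
We claim that $\Psi_W/\theta_W$ is a polynomial in the $T_i$. We also claim that if $\Lambda_i\subset\varpi^{rd}\Lambda_{i+1}$ for all $i$, then $\Psi_W/\theta_W$ agrees in degrees $\le d$ with a series $G_r\in R[[T_2,\dots,T_k]]$ that has constant term $1$ and is independent of $W$, $\ul\Lambda$ and $F$.

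For $r=2$, take $G_2=1$. For $r>2$, a term of \eqref{eq:Psi} satisfies
\[
\frac{\theta_W(\ul M)\,x_r^{|\ul\Lambda|-|\ul M|}}{\theta_W(\ul\Lambda)}=\Bigl(\frac{x_1'}{x_r}\Bigr)^a\Bigl(\frac{x_r}{x_{r-1}}\Bigr)^b\ \prod_{i=2}^{r-2}\Bigl(\frac{x_r}{x_{i+1}}\Bigr)^{\alpha_i}\Bigl(\frac{x_r}{x_i}\Bigr)^{\beta_i},
\]
where
\begin{align*}
a&=v_W(M_{r-1})-v_W(\Lambda_r),&b&=\bar v_W(\Lambda_{r-1})-\bar v_W(M_{r-1}),\\
\alpha_i&=v_W(\Lambda_i)-v_W(M_i),&\beta_i&=\bar v_W(\Lambda_i)-\bar v_W(M_i).
\end{align*}
These exponents are non-negative, and each ratio on the right is a non-constant monomial in the $T_i$. This proves the first claim by induction.

In degrees $\le d$, only terms with $a+b\le d$ and $\alpha_i+\beta_i\le d$ matter. For such terms and $i\le r-2$,
\[
M_i\subset\varpi^{-d}\Lambda_i\subset\varpi^{(r-1)d}\Lambda_{i+1}\subset\varpi^{(r-1)d}M_{i+1}.
\]
So the conditions $M_i\subset\Lambda_{i+1}$ are automatic for $i\le r-2$, and the induction hypothesis applies to $\ul M$. By \eqref{eq:hecke} and Lemma \ref{lem:corner}, the second claim holds with
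\[
G_r=G_{r-1}\prod_{i=2}^{r-2}\zeta_j\Bigl(\frac{x_r}{x_{i+1}},\frac{x_r}{x_i}\Bigr)\sum_{a,b\ge0}\kappa_{a,b}(q)\Bigl(\frac{x_1'}{x_r}\Bigr)^a\Bigl(\frac{x_r}{x_{r-1}}\Bigr)^b.
\]

\emph{Step 3: conclusion.} We have $x_2/(q^jx_1)=q^{-c}(T_2\cdots T_k)^{-1}$ and $v_W(L_i)=v_W(A_i)+jn_i$. Therefore $\phi_W(A_1;x_2,q^jx_1)\,\theta_W(L_2,\dots,L_k)$ is the integrand of $\Theta_j(\ul A)$ multiplied by
\[
\rho=(q^jx_1)^{v(A_1)}\prod_{i=2}^kx_i^{v(L_i)}T_i^{jn_i},
\]
which does not depend on $W$. By Step 2 and the choice $d=2B$, the polynomial $\Theta_j(\ul A)$ is the part of degree $\le B$ of $\rho^{-1}G_k^{-1}\Phi_j$. The proposition now follows from Step 1.
\end{proof}

For $W\in\Gr_j$, let $\bar W\subset\Fq^c$ be the reduction of $W\cap\oo^c$. It is uniformly distributed. If $A$ is the preimage in $\oo^c$ of a subspace $U\subset\Fq^c$, then
\begin{equation}\label{eq:levelone}
v_W(A)=j-\dim(\bar W\cap U).
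\end{equation}

\subsection{Proof of Theorem \ref{thm:universal}}

For a non-empty subset $J\subset\{1,\dots,m\}$, let $\Fq^J\subset\Fq^m$ be the coordinate subspace. Define the \emph{type} of a subspace $Z\subset\Fq^m$ to be the family $(\dim Z\cap\Fq^J)_J$. The following lemma is the classical construction of von Staudt.

\begin{lemma}\label{lem:staudt}
Given $X$, there are an integer $m$ and a set of types such that, for every $q$, exactly $(q-1)^{m-1}\#X(\Fq)$ three-dimensional subspaces of $\Fq^m$ have their type in this set.
\end{lemma}
\begin{proof}
By adding unknowns for partial sums and products, present $X$ with unknowns $y_0,\dots,y_n$, the equations $y_0=0$ and $y_1=1$, and equations of the forms $y_a+y_b=y_d$ and $y_ay_b=y_d$.

Consider configurations of $m=(n+1)^2+3$ points $H,H',H''$ and $P_{ab}$ $(0\le a,b\le n)$ in $\mathbb P^2(\Fq)$, not necessarily distinct. We require that $P_{00},P_{11},H,H'$ be in general position, that no $P_{ab}$ lie on the line $HH'$, and that the triples
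\[
(P_{00},P_{11},P_{aa}),\quad(P_{ab},P_{bb},H),\quad(P_{ab},P_{aa},H'),\quad(H,H',H''),\quad(P_{10},P_{01},H'')
\]
be collinear. Choose affine coordinates with $P_{00}=(0,0)$ and $P_{11}=(1,1)$, in which $H$ and $H'$ are the horizontal and vertical directions. The conditions say that $P_{ab}=(y_a,y_b)$ for some $y_2,\dots,y_n\in\Fq$, and that $H''$ is the direction $(1,-1)$.

We impose $y_a+y_b=y_d$ by the collinearity of $(P_{ab},P_{d0},H'')$, and $y_ay_b=y_d$ by that of $(P_{00},P_{1a},P_{bd})$. The number of configurations is then $\#\mathrm{PGL}_3(\Fq)\cdot\#X(\Fq)$.

Lift the points, in all possible ways, to the columns of a $3\times m$ matrix, and let $Z$ be its row space. The columns outside $J$ have rank $3-\dim(Z\cap\Fq^J)$. So all our conditions are conditions on the type of $Z$. The number of subspaces obtained is $(q-1)^m\#\mathrm{PGL}_3(\Fq)\#X(\Fq)/\#\GL_3(\Fq)$.
\end{proof}

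It remains to express the number of three-dimensional subspaces of $\Fq^m$ of a given type in each of the two required forms.

\begin{proof}[Proof of part (2)]
Take $c=m$, $k=2^m$ and $A_1=\oo^m$. Let $A_2,\dots,A_k$ be the preimages in $\oo^m$ of the subspaces $\Fq^J$. These lattices are diagonal. By \eqref{eq:levelone}, the coefficients of $\Theta_3(\ul A)$ are the numbers of three-dimensional subspaces of each type, divided by $\#\Gr_3(\Fq^m)$. Apply Proposition \ref{prop:theta}.
\end{proof}

\begin{proof}[Proof of part (1)]
Let $J_1,\dots,J_j$ be a list of non-empty subsets of $\{1,\dots,m\}$ in which each $J$ occurs $n_J$ times and the full set occurs at least once. Let $\mathcal N(\ul n)$ be the number of tuples of lines $\ell_a\subset\Fq^{J_a}$ that together span $\Fq^m$. Write $[d]=(q^d-1)/(q-1)$. M\"obius inversion over subspaces gives
\[
\mathcal N(\ul n)=\sum_{0\ne Z\subset\Fq^m}(-1)^{m-\dim Z}q^{\binom{m-\dim Z}2}\prod_J[\dim Z\cap\Fq^J]^{n_J}.
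\]
The differences $[d]-[d']$ with $d\ne d'$ are units of $R$, and the type of $Z$ determines $\dim Z$. Inverting a Vandermonde matrix for each $J$, we express the number of non-zero subspaces of any given type as an $R$-linear combination of the $\mathcal N(\ul n)$. By Proposition \ref{prop:theta}, it now suffices to find $\mathcal N(\ul n)$, up to a unit of $R$, as a coefficient of some $\Theta_j(A_1,A_2,A_3)$.

Let $\Z^c=\bigoplus_a\Z^{J_a}$, and let $\sigma\colon\Z^c\to\Z^m$ be the sum of the inclusions. It is surjective, so the lattice
\[
A_1=\{y\in\oo^c:\sigma(y)\in\varpi\oo^m\}
\]
is defined over $\Z$. By \eqref{eq:levelone}, $v_W(A_1)=\dim\sigma(\bar W)\le m$. Let $\mu\in\Z^c$ have all its entries in the $a$-th block equal to $(j+1)^a$. Put
\[
A_2=\varpi^\mu\oo^c,\qquad A_3=\varpi^{-\mu}\oo^c,\qquad b=\sum_{a=1}^j(j+1)^a.
\]
For a set $I$ of $j$ coordinates, write $\mu_I=\sum_{i\in I}\mu_i$. Then $\mu_I=b$ if and only if $I$ has one element in each block.

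Let $p_I$ be the Pl\"ucker coordinates of $W$, scaled so that their least valuation is $0$. Then
\[
v_W(A_2)=\max_I(\mu_I-\val p_I),\qquad v_W(A_3)=\max_I(-\mu_I-\val p_I).
\]
In particular, $v_W(A_2)+v_W(A_3)\ge0$. It follows that $W$ contributes to the coefficient of $T_2^{b-m}T_3^{-b-m}$ in $\Theta_j$ exactly when $v_W(A_1)=m$, $v_W(A_2)=b$ and $v_W(A_3)=-b$. Equivalently,
\begin{equation}\label{eq:plucker}
\sigma(\bar W)=\Fq^m\qquad\text{and}\qquad\val p_I\ge|\mu_I-b|\ \text{ for all }I.
\end{equation}

Suppose that \eqref{eq:plucker} holds, and choose $I_0$ such that $p_{I_0}$ is a unit. Then $I_0=\{i_1,\dots,i_j\}$ with $i_a$ in the $a$-th block. The space $W$ has a unique basis of the form $e_{i_a}+\sum_{i\notin I_0}y_{ia}e_i$, and $y_{ia}\in\oo$. For a space with such a basis, the inequalities in \eqref{eq:plucker} are equivalent to
\[
\val y_{ia}\ge|\mu_i-\mu_{i_a}|\qquad\text{for all }i\notin I_0\text{ and all }a.
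\]
They imply these bounds because each $y_{ia}$ is a Pl\"ucker coordinate, up to a unit. The converse follows by expanding minors and using the triangle inequality.

Hence $\bar W=\bigoplus_a\ell_a$ for lines $\ell_a\subset\Fq^{J_a}$. For each tuple of lines, the set of $W$ that have this reduction and satisfy the inequalities has measure $q^{-h}/\#\Gr_j(\Fq^c)$. Here $h$ is an integer that depends neither on the tuple nor on $F$. The condition $\sigma(\bar W)=\Fq^m$ says that the lines span $\Fq^m$. The coefficient is therefore $q^{-cm-h}\mathcal N(\ul n)/\#\Gr_j(\Fq^c)$, as required.
\end{proof}

\begin{remark}
Polynomiality already fails for $k=c=4$. In $\Fq^2\oplus\Fq^2$, take the two summands, the graph of the identity, and the graph of $\gamma=\left(\begin{smallmatrix}0&-1\\1&1\end{smallmatrix}\right)$. These four planes are pairwise complementary. Let $A_1,\dots,A_4$ be their preimages in $\oo^4$.

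By \eqref{eq:levelone}, the constant term of $\Theta_2(\ul A)$ is $(q^{-8}n_0+q^{-4}n_1)/\#\Gr_2(\Fq^4)$. Here $n_1$ counts the planes that meet all four non-trivially, and $n_0$ counts those that meet none. By inclusion and exclusion, $n_0-n_1$ is a polynomial in $q$. But $n_1$ is the number of eigenlines of $\gamma$, which is $2$ if $q\equiv1\pmod3$ and $0$ if $q\equiv2\pmod3$. By Proposition \ref{prop:theta}, some generator of $\mathcal M(\ul A)$ is not a polynomial in $q$.
\end{remark}

\end{document}
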